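# Parametric Integer Programming with Algebraic Coefficients is Undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that over any real number field of degree at least 3, no algorithm decides whether the projection of the set of integer points of one polyhedron contains all integer points of another. This holds in a fixed dimension, with all data fixed except one integer. Over any real quadratic field, we show that the problem is coNP-hard in dimension 9. It follows that for a real algebraic $\alpha$, Presburger arithmetic with multiplication by $\alpha$ and one quantifier alternation is decidable exactly when the degree of $\alpha$ is at most 2. We also obtain an undecidable problem about the Hilbert basis of a 3-dimensional cone.

## 1. Introduction and Main Results

This paper concerns the following question, which R. Kannan answered for rational data.

**(1.1) Parametric integer programming.** Let $Q\subset\mathbb R^k$ and $P\subset\mathbb R^k\oplus\mathbb R^d$ be polyhedra, possibly unbounded. Is it true that
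$$\text{for every } x\in Q\cap\mathbb Z^k \text{ there is a } y\in\mathbb Z^d \text{ with } (x,y)\in P\,? \tag{1.1.1}$$
In terms of the projection $pr(x,y)=x$, we ask whether the set of *exceptional points*
$$X(P,Q)=\bigl(Q\cap\mathbb Z^k\bigr)\setminus pr\bigl(P\cap\mathbb Z^{k+d}\bigr)$$
is empty.

For rational polyhedra of fixed dimension, (1.1.1) can be decided in polynomial time [K90], [ES08]. For rational polytopes, A. Barvinok and K. Woods [BW03] compute the entire generating function of $X(P,Q)$ in polynomial time.

Ordinary integer programming does not depend on rationality. L. Khachiyan and L. Porkolab [KP00] gave an algorithm which decides whether a convex semialgebraic set contains an integer point, and extended Lenstra's polynomial bound in fixed dimension to polyhedra with algebraic coefficients. Does Kannan's theorem extend as well?

**(1.2) Example.** Let $Q=\{(p,q):\ p\ge\sqrt2\,|q|,\ p\ge1\}$ and let $P=\{(x,y):\ y\in Q,\ x-y\in Q\}$. An integer point of $Q$ is exceptional if it is not a sum of two integer points of $Q$. This happens precisely when $p+q\sqrt2$ equals $(3+2\sqrt2)^j$ or $(2+\sqrt2)(3+2\sqrt2)^j$ for some $j\in\mathbb Z$. So one projection is enough to produce the solutions of a Pell equation.

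We show that in higher degree one projection produces the solutions of every Diophantine equation.

**(1.3) Definitions.** Let $K\subset\mathbb R$ be a number field. A *$K$-polyhedron* is the solution set of finitely many non-strict linear inequalities whose coefficients and constant terms lie in $K$. The field is always fixed, and its elements are given by their rational coordinates in a fixed basis. We write $\mathbb Z_+$ for the set of non-negative integers.

**(1.4) Theorem.** *Let $K\subset\mathbb R$ be a number field of degree at least 3 and let $E\subset\mathbb Z_+$ be a recursively enumerable set. Then there are $K$-polyhedra $P$ and $Q$ such that $E$ is the set of first coordinates of the points of $X(P,Q)$.*

*In particular, for suitable fixed $P$ and $Q$, no algorithm decides, given an integer $t$, whether (1.1.1) holds for $P$ and $Q\cap\{x:\ x_1=t\}$.*

Over a quadratic field the problem is decidable, because P. Hieronymi [H19] proved that the whole first-order theory of $(\mathbb R,<,+,\mathbb Z)$ with multiplication by scalars from a real quadratic field is decidable. Even there, Kannan's polynomial bound fails unless $\mathrm P=\mathrm{NP}$.

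**(1.5) Theorem.** *Let $K$ be a real quadratic field. Then there is a $K$-polyhedron $P\subset\mathbb R^5\oplus\mathbb R^4$, defined by 9 inequalities, for which the following problem is coNP-hard: given a $K$-polyhedron $Q\subset\mathbb R^5$ defined by 8 inequalities, decide (1.1.1).*

The closest earlier work is that of P. Hieronymi, D. Nguyen and I. Pak [HNP21]. They study *$\alpha$-Presburger sentences*. In such a sentence, blocks of quantifiers over $\mathbb Z$ are followed by a Boolean combination of linear inequalities with coefficients and constant terms in $\mathbb Z[\alpha]$. For quadratic $\alpha$, they prove PSPACE-hardness with three blocks and a bounded number of variables and inequalities. For irrational non-quadratic $\alpha$, building on [HT14], they prove undecidability with four blocks. One block is decidable for algebraic $\alpha$ by [KP00]. Decidability with two or three blocks was left open, and we know of no later improvement. For algebraic $\alpha$ we obtain the complete answer.

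**(1.6) Corollary.** *Let $\alpha$ be a real algebraic number and let $r\ge2$. The $\alpha$-Presburger sentences with $r$ alternating blocks of quantifiers are decidable if and only if $\alpha$ has degree at most 2.*

Our argument has a point in common with [BW03]. A projection misses a point exactly when the fiber over that point contains no lattice points, and a convex body without lattice points is thin. Differences of projections therefore isolate extreme lattice points, such as the first point of a fiber or the elements of a Hilbert basis. For a rational polytope, finitely many lattice directions account for all the thin fibers, and this leads to an algorithm.

We use thin fibers to impose a constraint. Our fibers are boxes built from a number field. For them, thinness is a non-linear condition: the product of the side lengths is bounded by a constant (Sections 2 and 3). A congruence turns this rough inequality into an exact multiplication of units (Section 4). Traces of units then give a dense subset of an arc of a parabola (Section 5), and from it we recover the squaring of integers (Section 6). In Section 7 we treat Hilbert bases.

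Two further ideas are borrowed. A universal quantifier is used to select best approximations in [NP22] and [HNP21]. Forcing an equality by a congruence together with a bound on the conjugates is a familiar step in work on Hilbert's tenth problem for number rings, see [D80].

*Remark.* We use Minkowski's convex body theorem, Dirichlet's unit theorem and basic facts about traces and norms without proof; see [N99].

## 2. Number Fields and Empty Boxes

In this section we attach to $K$ a family of $K$-polytopes and determine, up to a constant factor, which of them contain a non-zero integer point.

**(2.1) Definitions.** Let $K\subset\mathbb R$ have degree $n\ge2$. Let $L\subset\mathbb C$ be its Galois closure and let $m=[L:\mathbb Q]$. We put
$$G=\operatorname{Gal}(L/\mathbb Q),\qquad H=\operatorname{Gal}(L/K),\qquad s=|H|=m/n,$$
and write $G=Hg_1\cup\dots\cup Hg_n$ with $g_1=\mathrm{id}$. Let
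$$\tau:L\longrightarrow K,\qquad \tau(w)=\sum_{h\in H}h(w)$$
be the trace.

Let $\mathcal O$ and $\mathcal O_K$ be the rings of integers of $L$ and $K$. Choosing integral bases, we identify them with $\mathbb Z^m$ and $\mathbb Z^n$. The following maps are then given by integer matrices: the elements of $G$, the trace $\tau$, the inclusion $\mathcal O_K\subset\mathcal O$, and multiplication by a fixed element of $\mathcal O$. An element of $\mathcal O_K$, regarded as a real number, is a linear form in its coordinates with coefficients in $K$. The set $\mathcal O_K$ is dense in $\mathbb R$.

We fix a basis $c_1,\dots,c_s\in\mathcal O$ of $L$ over $K$. For $w\in\mathcal O$ and $i=1,\dots,n$, let
$$|w|_i=\max_{h\in H}|hg_i(w)|\qquad\text{and}\qquad \|w\|_i=\max_{1\le j\le s}\bigl|\tau\bigl(c_j\,g_i(w)\bigr)\bigr|.$$

The first of these quantities satisfies $|uv|_i\le|u|_i|v|_i$. The second can be bounded by linear inequalities over $K$, since each map $w\mapsto\tau(c_j\,g_i(w))$ is a linear form on $\mathbb Z^m$ with coefficients in $K$. We have
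$$\tau\bigl(c_j\,g_i(w)\bigr)=\sum_{h\in H}h(c_j)\,hg_i(w),$$
and the $s\times s$ matrix $\bigl(h(c_j)\bigr)$ is invertible. Hence there is a constant $\gamma\ge1$ such that
$$\gamma^{-1}|w|_i\le\|w\|_i\le\gamma|w|_i\qquad\text{for all } w\in\mathcal O\text{ and all } i. \tag{2.1.1}$$

The $m$ forms $w\mapsto g(w)$, $g\in G$, are linearly independent, and therefore so are the $m$ forms $\tau(c_j\,g_i(w))$. We extend the latter to $\mathbb R^m$. For $r_1,\dots,r_n\ge0$ we define the *box*
$$B(r_1,\dots,r_n)=\bigl\{y\in\mathbb R^m:\ \|y\|_i\le r_i\ \text{ for } i=1,\dots,n\bigr\}.$$
It is a parallelepiped symmetric about the origin. Its volume is $v\,(r_1\cdots r_n)^s$ for a constant $v>0$. We call the box *empty* if its only integer point is $0$.

**(2.2) Lemma.** *There is a positive integer $\kappa$, depending only on the data of (2.1), such that for all $r_1,\dots,r_n\ge0$:*

1. *if $r_1\cdots r_n\le1/\kappa$, then $B(r_1,\dots,r_n)$ is empty;*
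2. *if $B(r_1,\dots,r_n)$ is empty, then $r_1\cdots r_n\le\kappa$.*

*Proof.* We choose $\kappa>\gamma^n$ with $v\kappa^s\ge2^m$. Suppose that the box contains a non-zero $w\in\mathcal O$. The norm of $w$ is a non-zero integer, so (2.1.1) gives
$$1\le\prod_{g\in G}|g(w)|\le\prod_{i=1}^n|w|_i^s\le(\gamma^nr_1\cdots r_n)^s.$$
This proves Part 1. If $r_1\cdots r_n>\kappa$, then the volume of the box exceeds $2^m$, and Minkowski's theorem provides a non-zero integer point. This proves Part 2. ∎

## 3. Operations with Projections

We will need to say that several boxes are empty at once. In general, a union of unbounded projections need not be a projection of a single polyhedron. Boxes are special because they always contain the origin.

**(3.1) Definitions.** Let $x$ range over $\mathbb Z^k$. A *box condition* on $x$ has the form
$$r_1(x),\dots,r_n(x)\ge0\quad\text{and}\quad B\bigl(r_1(x),\dots,r_n(x)\bigr)\text{ is empty},$$
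where the $r_i$ are affine functions with coefficients in $K$. A *system* is a finite list of box conditions and non-strict linear inequalities over $K$. A set of integer vectors is *definable* if it is a coordinate projection of the set of integer solutions of a system.

Suppose that a set is described by linear equations and inequalities over $K$, by membership of tuples of variables in definable sets, and by the words "and" and "there exists". Then it is definable: we merge the systems involved, keeping their auxiliary variables distinct. By (2.1), the variables may also range over $\mathcal O$ or $\mathcal O_K$.

**(3.2) Lemma.** *The set of integer solutions of a system equals $X(P,Q)$ for some $K$-polyhedra $P$ and $Q$. The polyhedron $P$ depends only on the box conditions.*

*Proof.* Let $B_1(x),\dots,B_q(x)$ be the boxes in the system. We define $Q$ by the linear inequalities of the system together with all the inequalities $r_i(x)\ge0$ from its box conditions.

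For $j=1,\dots,q$ and $l=1,\dots,m$, we introduce a vector $y^{jl}\in\mathbb R^m$, and we write $y^{jl}_l$ for its $l$-th coordinate. Let $P$ be defined by
$$y^{jl}\in B_j(x)\quad\text{for all } j,l\qquad\text{and}\qquad\sum_{j,l}y^{jl}_l\ge1.$$
These are linear inequalities over $K$ in $x$ and $y$.

Let $x\in Q\cap\mathbb Z^k$. If all the boxes $B_j(x)$ are empty, then integer vectors $y^{jl}$ in them must vanish, and the last inequality fails. Thus $x$ is exceptional.

Suppose that some $B_j(x)$ contains a non-zero integer point. By symmetry, it contains an integer point whose $l$-th coordinate is at least 1 for some $l$. We take that point for $y^{jl}$ and let all the other vectors be $0$. This is allowed, since all the $r_i(x)$ are non-negative. Thus $x$ is not exceptional. ∎

From now on, except in the proof of Theorem 1.5, we assume that $n\ge3$.

**(3.3) Definition.** We call a triple $(a,b,c)$ of non-negative real numbers *thin* if the box $B(a/\kappa,b,c,1,\dots,1)$ is empty.

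When $a$, $b$ and $c$ are affine functions over $K$, this is a box condition. By Lemma 2.2, for $a,b,c\ge0$,
$$abc\le1\quad\Longrightarrow\quad(a,b,c)\text{ is thin}\quad\Longrightarrow\quad abc\le\kappa^2. \tag{3.3.1}$$
The proof of Theorem 1.4 uses no other box conditions, and no property of thin triples other than (3.3.1).

## 4. Units and Exact Products

The two bounds in (3.3.1) differ by a constant factor. In this section we remove that uncertainty for a suitable class of units.

**(4.1) Definition.** Let $t\ge1$. A unit $w\in\mathcal O$ is *$t$-balanced* if $|g(w)|\le t\,|g'(w)|$ whenever $g$ and $g'$ lie in the same coset $Hg_i$.

The inverse of a $t$-balanced unit is $t$-balanced. The product of a $t$-balanced unit and a $t'$-balanced unit is $tt'$-balanced. Every Galois conjugate of a $t$-balanced unit is $t$-balanced, because right multiplication by an element of $G$ permutes the cosets $Hg_i$.

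We fix integers
$$\mu>64\gamma^3\qquad\text{and}\qquad N>\gamma^3\mu\kappa^2+1.$$
Let $\Gamma$ be the group of units of $\mathcal O$ congruent to 1 modulo $N\mathcal O$. It has finite index in the group of all units and is invariant under $G$.

**(4.2) Lemma.** *There is a definable set $R\subset\mathcal O^3$ such that:*

1. *$uvw=1$ for every $(u,v,w)\in R$;*
2. *if $u,v,w\in\Gamma$ are 4-balanced and $uvw=1$, then $(u,v,w)\in R$.*

*Proof.* Let $R$ consist of the triples $u,v,w\in1+N\mathcal O$ with the following property. For every $i=1,\dots,n$ there are $a,b,c\in\mathcal O_K$ such that
$$\|u\|_i\le a,\quad\|v\|_i\le b,\quad\|w\|_i\le c\quad\text{and}\quad(a/\mu,\,b,\,c)\text{ is thin}.$$
This set is definable.

Let $(u,v,w)\in R$. By (2.1.1) and (3.3.1), for every $i$,
$$|uvw|_i\le\gamma^3\|u\|_i\|v\|_i\|w\|_i\le\gamma^3\mu\kappa^2.$$
The number $z=(uvw-1)/N$ lies in $\mathcal O$. By the choice of $N$, all its conjugates have absolute value less than 1. Its norm is therefore $0$, so $z=0$. This proves Part 1.

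Now let $u,v,w$ be as in Part 2. For every $i$,
$$|u|_i|v|_i|w|_i\le64\,|g_i(uvw)|=64,$$
and so $\|u\|_i\|v\|_i\|w\|_i\le64\gamma^3<\mu$. Since $\mathcal O_K$ is dense in $\mathbb R$, we can choose $a,b,c\in\mathcal O_K$ slightly larger than these three factors, with $abc\le\mu$. By (3.3.1), the triple $(a/\mu,b,c)$ is thin. ∎

**(4.3) Corollary.** *There is a definable set $R'\subset\mathcal O^3$ such that $z=uv$ for every $(u,v,z)\in R'$, and such that $(u,v,uv)\in R'$ for all 2-balanced $u,v\in\Gamma$.*

*Proof.* Let $R'$ consist of the triples $(u,v,z)$ for which there is a $w\in\mathcal O$ with $(u,v,w)\in R$ and $(z,1,w)\in R$. For such a triple, $uvw=1=zw$, so $z=uv$. If $u,v\in\Gamma$ are 2-balanced, then $z=uv$ and $w=(uv)^{-1}$ are 4-balanced elements of $\Gamma$, and Part 2 of Lemma 4.2 applies to both triples. ∎

## 5. Traces and a Parabola

Units are very sparse in $\mathbb Z^m$. Nevertheless, a suitable linear form maps the balanced ones to a set which is dense in an interval. Here the assumption $n\ge3$ is used for the second time.

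**(5.1) Lemma.** *There is a $c\in\mathcal O$ such that the closure in $\mathbb R$ of the set*
$$\bigl\{\tau\bigl(c(w-1)\bigr):\ w\in\Gamma\text{ is 2-balanced}\bigr\}$$
*contains the interval $[0,2]$.*

*Proof.* Let $\iota\in G$ be complex conjugation. Since $K$ is real, $\iota\in H$. For a unit $w$, let
$$\operatorname{Log}w=\bigl(\ln|g(w)|\bigr)_{g\in G}\in\mathbb R^G.$$
We measure distances in $\mathbb R^G$ in the maximum norm. By Dirichlet's theorem, $\operatorname{Log}\Gamma$ is a lattice of full rank in the subspace
$$V=\Bigl\{x\in\mathbb R^G:\ \sum_{g\in G}x_g=0\ \text{ and }\ x_{\iota g}=x_g\text{ for all } g\Bigr\}.$$
Let $W$ consist of the vectors with zero sum of coordinates which are constant on each coset $Hg_i$ and vanish on $H$. Since $\iota\in H$, we have $W\subset V$. Also, $\dim W=n-2\ge1$. If $\operatorname{Log}w$ is within distance $(\ln2)/2$ of $W$, then $w$ is 2-balanced.

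We consider the homomorphism
$$\Phi:\Gamma\longrightarrow(\mathbb C^\ast)^H\times(V/W),\qquad\Phi(w)=\Bigl(\bigl(h(w)\bigr)_{h\in H},\ \operatorname{Log}w+W\Bigr).$$
It is injective, since $w$ itself is one of the coordinates.

First we show that $\Phi(\Gamma)$ is not discrete. There is a $\rho$ such that every point of $V$ is within distance $\rho$ of $\operatorname{Log}\Gamma$. As $W$ is unbounded, there are infinitely many $w\in\Gamma$ with $\operatorname{Log}w$ within distance $\rho$ of $W$. The vectors of $W$ vanish on $H$, so these $w$ satisfy $e^{-\rho}\le|h(w)|\le e^\rho$ for all $h\in H$. Hence a compact set contains infinitely many points of $\Phi(\Gamma)$.

The closure $Z$ of $\Phi(\Gamma)$ is a closed subgroup of an abelian Lie group, so it is a Lie subgroup. It has positive dimension, since it is not discrete. Its identity component is open in $Z$, and hence contains $\Phi(w_0)$ for some $w_0\ne1$. In a connected abelian Lie group, every element lies on a one-parameter subgroup. Therefore $Z$ contains a curve
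$$\phi(t)=\Bigl(\bigl(e^{ta_h}\bigr)_{h\in H},\ tb\Bigr),\qquad t\in\mathbb R,$$
with $a_h\in\mathbb C$, $b\in V/W$ and $\phi(1)=\Phi(w_0)$. Since $w_0\ne1$, not all the $a_h$ are zero.

The matrix $\bigl(h(c_j)\bigr)$ is invertible, so we can choose $c\in\{c_1,\dots,c_s\}$ with $\sum_hh(c)a_h\ne0$. Let
$$F(t)=\sum_{h\in H}h(c)\bigl(e^{ta_h}-1\bigr).$$
Then $F(0)=0$ and $F'(0)\ne0$.

Let $|t|$ be so small that $tb$ has a representative of norm less than $(\ln2)/2$. We choose $w_\nu\in\Gamma$ with $\Phi(w_\nu)\to\phi(t)$. For large $\nu$, the unit $w_\nu$ is 2-balanced. Moreover,
$$\tau\bigl(c(w_\nu-1)\bigr)=\sum_{h\in H}h(c)\bigl(h(w_\nu)-1\bigr)\longrightarrow F(t).$$
Thus, for all small $t$, the number $F(t)$ is real and belongs to the closure in question. These numbers fill a neighborhood of $0$. Multiplying $c$ by a large positive integer, we make this neighborhood contain $[0,2]$. ∎

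Because $L$ is Galois, the square of a trace is a linear combination of products of conjugates. Corollary 4.3 therefore lets us square the numbers of Lemma 5.1.

**(5.2) Theorem.** *There is a definable set $\Pi\subset\mathcal O_K^2$ such that:*

1. *every point of $\Pi$ has the form $(\xi,\xi^2)$;*
2. *every non-empty open subinterval of $[0,2]$ contains a $\xi$ with $(\xi,\xi^2)\in\Pi$.*

*Proof.* Let $c$ be as in Lemma 5.1. Let $\Pi$ consist of the pairs $(\xi,\eta)$ for which there exist $w\in\mathcal O$ and $z_{h,h'}\in\mathcal O$, for $h,h'\in H$, such that
$$\bigl(h(w),\,h'(w),\,z_{h,h'}\bigr)\in R'\qquad\text{for all } h,h'\in H,$$
$$\xi=\tau(cw)-\tau(c),$$
$$\eta=\sum_{h,h'\in H}h(c)h'(c)\,z_{h,h'}-2\tau(c)\tau(cw)+\tau(c)^2.$$
The last two conditions are linear equations with integer coefficients in the coordinates of the variables. Hence $\Pi$ is definable.

By Corollary 4.3, the first condition forces $z_{h,h'}=h(w)h'(w)$. The double sum then equals $\tau(cw)^2$, so $\eta=\xi^2$. This proves Part 1.

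If $w\in\Gamma$ is 2-balanced, then every $h(w)$ is a 2-balanced element of $\Gamma$. So the first condition holds with $z_{h,h'}=h(w)h'(w)$, and $\tau\bigl(c(w-1)\bigr)$ is the first coordinate of a point of $\Pi$. Part 2 now follows from Lemma 5.1. ∎

## 6. Proofs

Theorem 5.2 squares bounded real numbers to any precision. To square an integer $t$, we place it as a coefficient in a bounded number $t\omega+t_0$, and read $t^2$ off as the coefficient of $\omega^2$ in the square.

**(6.1) Lemma.** *The set $\{(t,u)\in\mathbb Z^2:\ u=t^2\}$ is definable.*

*Proof.* Let $\omega$ be an algebraic integer with $K=\mathbb Q(\omega)$, and let $\lambda\ge1$ bound the absolute values of its conjugates. Since $2^n>2(n-1)$, there is an integer $M_0\ge1$ such that
$$\bigl(\kappa^2/M\bigr)^{2^n}\bigl(7\lambda^2M^2\bigr)^{n-1}<1\qquad\text{for all } M\ge M_0. \tag{6.1.1}$$

We introduce integer variables $t_0,u_0,u_1,M$ and abbreviate
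$$\theta=t\omega+t_0,\qquad\eta=u\omega^2+u_1\omega+u_0.$$
We also introduce $n+2$ variable points of $\Pi$. In view of Theorem 5.2, we denote them by $(\xi_1,\xi_1^2)$, $(\xi_2,\xi_2^2)$ and $(\zeta_j,\zeta_j^2)$ for $j=1,\dots,n$. The squares below are thus names of variables. We impose the conditions
$$M\ge M_0,\qquad|t|,\,|t_0|,\,|u|,\,|u_0|,\,|u_1|\le M, \tag{6.1.2}$$
$$(\zeta_1,M,1)\text{ is thin},\qquad0\le\zeta_{j+1}\le\zeta_j^2\quad\text{for } j=1,\dots,n-1, \tag{6.1.3}$$
$$0\le\xi_1\le\theta\le\xi_2,\qquad\xi_1^2\le\eta\le\xi_2^2,\qquad\xi_2^2-\xi_1^2\le\zeta_n^2. \tag{6.1.4}$$
One of these is a box condition, and the rest are linear inequalities over $K$. So the set of pairs $(t,u)$ for which they can be satisfied is definable.

Suppose that they are satisfied. By (3.3.1) and (6.1.3), we have $0\le\zeta_1\le\kappa^2/M$ and $\zeta_n^2\le\zeta_1^{2^n}$. By (6.1.4), both $\eta$ and $\theta^2$ lie in the interval $[\xi_1^2,\xi_2^2]$. Hence the algebraic integer
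$$\Delta=\eta-\theta^2=(u-t^2)\,\omega^2+(u_1-2tt_0)\,\omega+(u_0-t_0^2)$$
satisfies $|\Delta|\le(\kappa^2/M)^{2^n}$. By (6.1.2), its images under the other $n-1$ embeddings of $K$ have absolute value at most
$$3\lambda^2M+4\lambda^2M^2\le7\lambda^2M^2.$$
By (6.1.1), the norm of $\Delta$ is an integer of absolute value less than 1. So $\Delta=0$. Since $n\ge3$, the numbers $1,\omega,\omega^2$ are linearly independent over $\mathbb Q$, and we conclude that $u=t^2$.

Conversely, let $u=t^2$. We choose $t_0$ so that $0<\theta\le1$ and put $u_1=2tt_0$ and $u_0=t_0^2$. Then $\eta=\theta^2$. We choose $M$ to satisfy (6.1.2). By Part 2 of Theorem 5.2, we can choose points of $\Pi$ one after another so that $0<\zeta_1<1/M$ and $0<\zeta_{j+1}<\zeta_j^2$. Then (6.1.3) holds by (3.3.1). Finally, we choose points of $\Pi$ with $0<\xi_1<\theta<\xi_2$, so close to each other that (6.1.4) holds. ∎

**Proof of Theorem 1.4.** By the Davis–Putnam–Robinson–Matiyasevich theorem [M93], there is a polynomial $f$ with integer coefficients such that
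$$E=\bigl\{t\in\mathbb Z_+:\ f(t,z_1,\dots,z_r)=0\text{ for some } z_1,\dots,z_r\in\mathbb Z\bigr\}.$$
We introduce a variable for each intermediate result in the evaluation of $f$. This replaces $f=0$ by finitely many linear equations and equations of the form $c=ab$. The latter is equivalent to $2c=(a+b)^2-a^2-b^2$. By Lemma 6.1, the set $E$ is definable. We list $t$ as the first variable of the defining system and apply Lemma 3.2 to obtain $P$ and $Q$.

Statement (1.1.1) holds for $P$ and $Q\cap\{x:\ x_1=t\}$ if and only if $t\notin E$. Taking $E$ to be non-recursive, we get the last assertion. ∎

**Proof of Theorem 1.5.** Now $n=2$ and $L=K$. We take $c_1=1$, so that $\|w\|_1=|w|$ and $\|w\|_2=|w'|$, where $w'$ is the conjugate of $w$.

We reduce from *simultaneous incongruences* [SM73]: given pairs of integers $0\le a_i<p_i$ for $i=1,\dots,r$, is there a $j\in\mathbb Z$ with $j\not\equiv a_i\pmod{p_i}$ for all $i$? This problem is NP-hard even when the numbers are written in unary. Indeed, assign the first primes to the variables of a 3-CNF formula. Modulo each of these primes, forbid all residues except 0 and 1. For each clause, forbid the one residue modulo the product of its three primes which makes the clause false.

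*Step 1: a system for the powers of a unit.* Let $N=\kappa^2+1$. The units $w\equiv1\pmod{N\mathcal O}$ with $w,w'>0$ form an infinite cyclic group. Let $\epsilon>1$ generate it, and let $\beta=\epsilon^l$ be the least power of $\epsilon$ with $\beta\ge8r+1$. We consider the following system in $w,v\in\mathcal O$:
$$w=1+(\beta-1)v,\qquad w,w'\ge0,\qquad B(w/\kappa,\,w')\text{ is empty}. \tag{6.2}$$
We claim that $w$ is part of a solution if and only if $w=\beta^j$ for some $j\in\mathbb Z$.

If $w=\beta^j$, then $\beta-1$ divides $w-1$ and $ww'=1$, so the box is empty by Lemma 2.2.

Conversely, for any solution, $ww'$ is an integer congruent to 1 modulo $N$, and $0\le ww'\le\kappa^2$ by Lemma 2.2. Hence $ww'=1$, and $w=\epsilon^e$ for some $e\in\mathbb Z$. Let $e_0$ be the remainder of $e$ modulo $l$. Then $\epsilon^l-1$ divides $\epsilon^{e_0}-1$. For $i\ge0$, the norm of $\epsilon^i-1$ has absolute value $\epsilon^i+\epsilon^{-i}-2$, which increases strictly with $i$ and vanishes only for $i=0$. Since $e_0<l$, we must have $e_0=0$. The claim is proved.

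*Step 2: one linear form for all the incongruences.* We use the standard coding of orbits of a hyperbolic automorphism of the torus by sums of decaying sequences. Let
$$T=\beta+\beta^{-1}\in\mathbb Z,\qquad D=\beta-\beta^{-1}>8r,$$
and for $j\in\mathbb Z$ let
$$\sigma_j=\frac1D\sum_{i=1}^r\ \sum_{q\equiv a_i\ (\mathrm{mod}\ p_i)}\beta^{-|j-q|}.$$
For the sequence $e_j=\beta^{-|j|}$, the expression $e_{j+1}-Te_j+e_{j-1}$ equals $-D$ if $j=0$ and vanishes otherwise. Therefore
$$\sigma_{j+1}-T\sigma_j+\sigma_{j-1}\in\mathbb Z\qquad\text{for all } j. \tag{6.3}$$

If $b$ is the remainder of $j-a_i$ modulo $p_i$, then the $i$-th inner sum equals
$$\frac{\beta^{-b}+\beta^{b-p_i}}{1-\beta^{-p_i}}.$$
So $\sigma_0$ and $\sigma_1$ lie in $K$. They can be computed in polynomial time, since $\beta=O(r)$ and the $p_i$ are given in unary.

Let $\psi:K\to K$ be the $\mathbb Q$-linear map with $\psi(1)=\sigma_0$ and $\psi(\beta)=\sigma_1$. We have $\beta^{j+1}-T\beta^j+\beta^{j-1}=0$. Comparing this with (6.3) and using induction in both directions, we obtain
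$$\psi(\beta^j)-\sigma_j\in\mathbb Z\qquad\text{for all } j\in\mathbb Z.$$

If $j\not\equiv a_i\pmod{p_i}$, the $i$-th inner sum is at most $2/(\beta-1)\le1/(4r)$. Otherwise it lies between 1 and 2. Hence $0<\sigma_j\le2r/D<1$ for all $j$, so $\sigma_j$ is the fractional part of $\psi(\beta^j)$. If $j$ satisfies all the incongruences, then $\sigma_j\le1/(4D)$. If it violates one of them, then $\sigma_j\ge1/D$.

*Step 3: the reduction.* We add to (6.2) an integer variable $z$ and the inequalities
$$0\le\psi(w)-z\le\frac1{2D}.$$
By Steps 1 and 2, the resulting system has a solution if and only if the incongruences do.

The system has five integer variables and one box condition, which does not depend on the input. Lemma 3.2 gives a fixed $P\subset\mathbb R^5\oplus\mathbb R^4$ defined by $2\cdot4+1=9$ inequalities. It also gives a polyhedron $Q\subset\mathbb R^5$ defined by two equations and four inequalities, that is, by 8 inequalities. Statement (1.1.1) holds if and only if the incongruences have no solution. ∎

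**Proof of Corollary 1.6.** In degree 1, all sentences are decidable by Presburger's theorem. In degree 2, they are decidable by [H19].

Let $\alpha$ have degree at least 3, and let $K=\mathbb Q(\alpha)$. Any inequality over $K$ acquires coefficients in $\mathbb Z[\alpha]$ after multiplication by a suitable positive integer. So (1.1.1) is an $\alpha$-Presburger sentence of the form $\forall x\,\exists y\,\bigl(x\notin Q\text{ or }(x,y)\in P\bigr)$. By Theorem 1.4, such sentences are undecidable. Taking negations and adding dummy quantifiers gives the same for every prefix with at least two blocks. ∎

## 7. Further Examples: Hilbert Bases and Rational Fibers

The *Hilbert basis* of a pointed cone $C$ is the set of non-zero integer points of $C$ which are not sums of two non-zero integer points of $C$. For a rational simplicial cone of fixed dimension, it has a short rational generating function [BW03]. Our construction shows how different an algebraic cone can be, already in dimension 3.

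Let $K$ be a cyclic cubic field, for instance $\mathbb Q(\cos(2\pi/7))$. The three conjugates $w^{(1)},w^{(2)},w^{(3)}$ of $w\in\mathcal O_K$ are linear forms on $\mathbb Z^3$ with coefficients in $K$. Let $C\subset\mathbb R^3$ be the cone where all three forms are non-negative, and let $S$ be its Hilbert basis.

**(7.1) Theorem.** *For every recursively enumerable set $E\subset\mathbb Z_+$ there are integers $k,q$ and a $K$-polyhedron $Q\subset\mathbb R^{k+3q}$ such that $E$ is the set of first coordinates of the points of $Q\cap(\mathbb Z^k\times S^q)$.*

*Proof.* We write $\operatorname{Nm}w=w^{(1)}w^{(2)}w^{(3)}$. All conjugates of a non-zero integer point of $C$ are positive. If $w=u+v$ for two such points, then $\operatorname{Nm}w>\operatorname{Nm}u\ge1$. So $S$ contains every totally positive unit.

Next we show that $\operatorname{Nm}$ is bounded on $S$. For $w\in S$, the parallelepiped
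$$\bigl\{y:\ 0\le y^{(i)}\le w^{(i)}\text{ for } i=1,2,3\bigr\}$$
has no interior integer points. By the flatness theorem (see Section 4 of [BW03]), some non-zero integer linear form varies on it by at most an absolute constant $A$. This form can be written as $y\mapsto\sum_iz^{(i)}y^{(i)}$, where $z\ne0$ belongs to the inverse different of $K$. Thus $|\operatorname{Nm}z|\ge1/\delta$, where $\delta$ is the discriminant of $K$. By the inequality of arithmetic and geometric means,
$$A\ge\sum_{i=1}^3|z^{(i)}|\,w^{(i)}\ge3\Bigl(\frac{\operatorname{Nm}w}{\delta}\Bigr)^{1/3}.$$

By Dirichlet's theorem, there is a positive integer $\rho$ with the following property. For any $a,b,c>0$ with $abc=1$, some totally positive unit $w$ satisfies
$$a\le\rho w^{(1)},\qquad b\le\rho w^{(2)},\qquad c\le\rho w^{(3)}. \tag{7.1.1}$$
Let us now call a non-negative triple $(a,b,c)$ *thin* if (7.1.1) holds for some $w\in S$. A non-negative triple with $abc\le1$ can be increased to a positive triple with product 1, so it is thin. A thin triple satisfies $abc\le\rho^3\delta(A/3)^3$. Hence (3.3.1) holds for the new notion, with a suitable $\kappa$.

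We repeat the construction of a system for $E$ in Sections 4–6 with this notion of thinness. Each box condition is replaced by a new variable $w\in S$ and by linear inequalities over $K$. All the linear inequalities together define $Q$. ∎

**(7.2) Fibers with rational facet directions.** The undecidability comes from the irrational coefficients of $y$ in (1.1.1). Suppose that $P=\{(x,y):\ Ay\le Bx+b\}$, where $A$ is an integer matrix, while $B$, $b$ and $Q$ are defined over any real number field.

For an integer vector $y$, we may replace $Bx+b$ by its coordinatewise integer part $z$. By Presburger's quantifier elimination, the set of those $z$ for which $Ay\le z$ has no integer solution is a computable finite union of sets defined by linear inequalities and congruences. So $X(P,Q)$ is non-empty if and only if one of finitely many convex semialgebraic sets contains an integer point. This is decidable by [KP00].

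**(7.3) Remaining questions.** Our argument relies on units, so it says nothing about two or three blocks of quantifiers when $\alpha$ is transcendental. Over a quadratic field we have proved only a lower bound, and we do not know whether (1.1.1) in fixed dimension belongs to coNP.
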